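\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{convention}{Convention}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\df}{\mathrel{:=}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The Das--Simmons theorems on the prime Cantor set]
{A short proof of the Das--Simmons theorems on the prime continued fraction Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das and Simmons found a series test that decides, for every sufficiently regular dimension function, whether the conformal measure on the \textsf{prime Cantor set} has zero or infinite Hausdorff measure. We give a short proof of their test in its full generality, working directly from the definition of Hausdorff measure. The only facts about primes that it needs are Chebyshev's estimate and a divisibility property of binomial coefficients. The same preparation yields short derivations of their two theorems on packing measure from bounds on prime gaps.
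\end{abstract}

\maketitle

The \textsf{prime Cantor set} $\Lambda$ consists of the irrationals in $(0,1)$ all of whose continued fraction digits are prime. Mauldin and Urba\'nski \cite{MU99} showed that its Hausdorff and packing dimensions have a common value $\delta$, that it carries a $\delta$-conformal measure $\mu$, and that nevertheless $\HH^\delta(\Lambda)=0$ and $\PP^\delta(\Lambda)=\infty$. The question of what happens for finer dimension functions (\cite[\S7]{MU99}, \cite[Problem 7.1]{Mauldin}) was taken up by Das and Simmons \cite{DS}. All the theorems of Section \ref{sectionmain} are theirs, and the purpose of this note is to simplify the proofs.

The argument in \cite{DS}, which is the only earlier one we know of, starts from a global measure formula for balls.\footnote{For a similar approach to Patterson--Sullivan measures, see \cite{Simmons}.} It sorts cylinders by size, proves quasi-independence of the resulting events, and combines this with ergodicity and the Rogers--Taylor--Tricot density theorem. The series that emerges is then evaluated using Hoheisel's theorem on primes in short intervals. Our proof of the Hausdorff measure theorem needs none of these steps. We simply compare the $n$th digit with a threshold $t_n$. In the convergence case, the points that stay below every threshold satisfy the mass distribution principle. In the divergence case, sorting points by the first time they reach a threshold produces an efficient cover.

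The tools are classical. Indexing by the position of a digit, with the help of the Borel--Bernstein theorem and the exponential growth of denominators, is the method of Khinchin \cite[Theorems 30--32]{Khinchin}. Testing a conformal measure on blocks of consecutive digits is how Mauldin and Urba\'nski \cite{MU99} treat the dimension function $r^\delta$. Counting primes with a binomial coefficient is Chebyshev's method in the form given by Erd\H{o}s \cite{Erdos}.

\section{Main theorems}\label{sectionmain}

Definitions are collected in Section \ref{sectionprelim}. The quantities to be computed are
\[
\HH^\psi(\mu) \df \inf\{\HH^\psi(A) : \mu(A)=1\},\qquad
\PP^\psi(\mu) \df \inf\{\PP^\psi(A) : \mu(A)=1\}.
\]

\begin{theorem}[\cite{DS}]\label{theoremH}
Suppose that $\psi(r)=r^\delta\Psi(r)$ is a dimension function with $\Psi$ monotonic. Fix $\lambda>1$ and consider the series\footnote{Values of $\Psi$ below $3$ are to be replaced by $3$, so that every term is defined. This affects only finitely many terms unless $\Psi$ is bounded near $0$. In that case the series diverges, as it is taken to do in \cite{DS}. The statement in \cite{DS} also assumes that $\psi$ is doubling, which we will not use.}
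\begin{equation}\label{series}
\sum_{n=1}^\infty h\big(\Psi(\lambda^{-n})\big),\qquad\text{where}\quad
h(y)\df \frac{y^{\frac{1-2\delta}{1-\delta}}}{(\log y)^{\frac{\delta}{1-\delta}}}.
\end{equation}
Whether it converges does not depend on $\lambda$. If it converges then $\HH^\psi(\mu)=\infty$, and if it diverges then $\HH^\psi(\mu)=0$.
\end{theorem}

\begin{corollary}[\cite{DS}]\label{corollaryH}
No such $\psi$ satisfies $0<\HH^\psi(\Lambda)<\infty$.
\end{corollary}

For packing measure there are unconditional bounds on both sides. We write $\log_j$ for the $j$-fold iterated logarithm.

\begin{theorem}[\cite{DS}]\label{theoremP1}
Put $\theta=21/40$ and $f(t)=\log t\,\log_2 t\,\log_4 t/(\log_3 t)^2$. Then
\begin{align}
\PP^\psi(\mu)&=\infty &&\text{for } \psi(r)=r^\delta f(\log(1/r))^{-\delta},\label{Pinfty}\\
\PP^\psi(\mu)&=0 &&\text{for } \psi(r)=r^\delta(\log(1/r))^{-s},\quad s>\frac{\theta\delta}{2\delta-1}.\label{Pzero}
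\end{align}
\end{theorem}

An exact answer follows from a conjecture of Cram\'er--Granville type. Let $p_1<p_2<\cdots$ be the primes and let $d_n=p_{n+1}-p_n$. We state only the part of the conjecture in \cite{DS} that is needed.

\begin{conjecture}\label{conjecture}
\[
\limsup_{n\to\infty}\frac{d_{n+1}}{(\log p_n)^2}<\infty
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\min(d_{n+1},d_{n+2})}{(\log p_n)^2}>0.
\]
\end{conjecture}

\begin{theorem}[\cite{DS}]\label{theoremP2}
Conjecture \ref{conjecture} implies that $0<\PP^\psi(\mu)<\infty$ for
\[
\psi(r)=r^\delta(\log\log(1/r))^{-2\delta}.
\]
\end{theorem}

\section{Preliminaries and notation}\label{sectionprelim}

\begin{convention}
We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if also $B\lesssim A$. Implied constants are absolute, except that in statements about packing measure and lower densities they may depend on the functions involved.
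\end{convention}

\begin{convention}
The set of primes is $P$, and $p$ always denotes a prime. Sets are Borel and balls are closed. The words ``increasing'' and ``decreasing'' are meant in the weak sense.
\end{convention}

Write $a_n=a_n(x)$ for the $n$th digit of $x\in\Lambda$. Since $1\notin P$, we have $\Lambda\subset(0,1/2)$. The \textsf{prime Gauss IFS} consists of the maps $\phi_a(x)=1/(a+x)$, $a\in P$. For a word $\omega\in P^n$ of length $|\omega|=n\geq0$, put $\phi_\omega=\phi_{\omega_1}\circ\cdots\circ\phi_{\omega_n}$. The \textsf{cylinder} $[\omega]\df\phi_\omega(\Lambda)$ is the set of points of $\Lambda$ whose digits begin with $\omega$.

Let $q_n$ be the denominator of $[0;\omega_1,\dots,\omega_n]$, with $q_0=1$ and $q_{-1}=0$, and set $\ell_\omega\df q_n^{-2}$. The standard identities $|\phi_\omega'(x)|=(q_n+xq_{n-1})^{-2}$ and $q_n=\omega_nq_{n-1}+q_{n-2}$ give
\begin{equation}\label{distortion}
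\frac{\ell_\omega}{4}\leq|\phi_\omega'|\leq\ell_\omega\ \text{ on }[0,1],
\qquad
\frac{\ell_\omega}{4a^2}\leq\ell_{\omega a}\leq\frac{\ell_\omega}{a^2}.
\end{equation}
For $x\in\Lambda$ we abbreviate $\ell_{a_1(x)\cdots a_n(x)}$ to $\ell_n=\ell_n(x)$. Thus $\ell_n\leq4^{-n}$.

From the theory of conformal IFSes we need only the defining property of $\mu$ and the location of $\delta$.

\begin{proposition}[{\cite[Theorem 3.5]{MU96}, \cite{MU99}; see \cite[Table 1]{CLU} for the value of $\delta$}]
We have $1/2<\delta<1$. There is a unique probability measure $\mu$ on $\Lambda$, the \textsf{conformal measure}, such that
$\mu(\phi_a(A))=\int_A|\phi_a'|^\delta\,d\mu$ for all $a\in P$ and $A\subset\Lambda$.
\end{proposition}

By the chain rule the same formula holds for each $\phi_\omega$, so
\begin{equation}\label{mass}
\tfrac14\ell_\omega^\delta\leq\mu([\omega])\leq\ell_\omega^\delta,
\qquad
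\mu([\omega a])\asymp a^{-2\delta}\mu([\omega]).
\end{equation}
In particular $\mu$ has no atoms.

A \textsf{dimension function} is a continuous increasing map $\psi:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$; we set $\psi(0)=0$. It is \textsf{doubling} if $\psi(2r)/\psi(r)$ is bounded. Explicit formulas for $\psi$ are meant for small $r$, the other values being irrelevant. The \textsf{Hausdorff measure} $\HH^\psi(A)$ is the limit as $\eta\to0$ of the infimum of $\sum_i\psi(\diam U_i)$ over countable covers of $A$ by sets of diameter at most $\eta$. Taking instead the supremum over disjoint families of balls centered in $A$ and of diameter at most $\eta$ defines $\widetilde\PP^\psi(A)$. The \textsf{packing measure} $\PP^\psi(A)$ is the infimum of $\sum_i\widetilde\PP^\psi(A_i)$ over countable covers $(A_i)$ of $A$.

The next result is used only for Theorems \ref{theoremP1} and \ref{theoremP2}.

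\begin{theorem}[{Taylor--Tricot, \cite[Theorem 5.4]{TT}}]\label{theoremTT}
Let $\psi$ be a doubling dimension function and put $\underline D^\psi(x)\df\liminf_{r\to0}\mu(B(x,r))/\psi(r)$. For $A\subset\R$ with $\mu(A)>0$,
\[
\mu(A)\inf_{x\in A}\frac1{\underline D^\psi(x)}\lesssim\PP^\psi(A)\lesssim\sup_{x\in A}\frac1{\underline D^\psi(x)}.
\]
\end{theorem}

Consequently $\PP^\psi(\mu)\lesssim1/\alpha$ if $\underline D^\psi\geq\alpha$ almost everywhere, and $\PP^\psi(\mu)\gtrsim1/\alpha$ if $\underline D^\psi\leq\alpha$ almost everywhere.

\section{Results for the prime Gauss IFS}

The three lemmas of this section involve no arithmetic. The first holds because the digit $1$ is missing. The other two are versions for $\mu$ of \cite[Theorems 30 and 31]{Khinchin}.

\begin{lemma}\label{lemmaseparation}
If $x\in[\omega a]$ and $x'\in[\omega b]$, then
$|x-x'|\geq\frac{\ell_\omega}{10}\left|\frac1a-\frac1b\right|$.
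\end{lemma}
\begin{proof}
We may assume that $a<b$. As $\Lambda\subset(0,1/2)$ and $a\geq2$,
\[
\phi_\omega^{-1}(x)-\phi_\omega^{-1}(x')\geq\frac1{a+1/2}-\frac1b
=\frac{b-a-1/2}{(a+1/2)b}\geq\frac25\cdot\frac{b-a}{ab}.
\]
Now apply \eqref{distortion}.
\end{proof}

For $J\subset\R$ let $w(J)\df\sum_{p\in J}p^{-2\delta}$.

\begin{lemma}\label{lemmadigits}
We have $\mu\{a_n\in J\}\asymp w(J)$. Moreover, there is $c>0$ such that for all sets $J_1,J_2,\dots$, possibly empty,
\[
\mu\{a_n\notin J_n\text{ for all }n\}\leq\exp\Big(-c\sum_n w(J_n)\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{mass}, the event $a_n\in J$ has probability $\asymp w(J)$ conditionally on any values of $a_1,\dots,a_{n-1}$. This proves the first claim, and bounds the measure in the second by $\prod_n(1-cw(J_n))$.
\end{proof}

\begin{lemma}\label{lemmagrowth}
There is $L>1$ such that $\mu\{\ell_n<L^{-n}\}\leq2^{-n}$ for all $n$.
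\end{lemma}
\begin{proof}
Fix $\sigma\in(1/2,\delta)$. By \eqref{mass} and \eqref{distortion},
\[
\mu\{\ell_n<L^{-n}\}\leq L^{-n(\delta-\sigma)}\sum_{\omega\in P^n}\ell_\omega^\sigma
\leq\Big(L^{\sigma-\delta}\sum_p p^{-2\sigma}\Big)^n.
\]
The last sum is finite, so any sufficiently large $L$ will do.
\end{proof}

\section{Proofs of main theorems}

For $t\geq2$ let $g(t)\df t^{1-\delta}/\log t$. Since $g$ is positive, continuous and eventually increasing, we have $1\lesssim g(t)\lesssim g(t')$ whenever $2\leq t\leq t'$. The following lemma contains all the number theory needed for Theorem \ref{theoremH}.

\begin{lemma}\label{lemmaprimes}
For real $t\geq2$ and integers $2\leq a<b$,
\begin{align}
w([t,\infty))&\asymp t^{-\delta}g(t),\label{tailsum}\\
w([a,b])&\lesssim\Big(\frac1a-\frac1b\Big)^\delta g(a).\label{blocksum}
\end{align}
\end{lemma}
\begin{proof}
The first estimate is well known (cf.\ \cite{GHWW}). Chebyshev's theorem $\#(P\cap[2,t])\asymp t/\log t$ provides a constant $C>1$ such that $\#(P\cap[t,Ct))\asymp t/\log t$. Since $2\delta>1$,
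\[
w([t,\infty))\asymp\sum_{j\geq0}\frac{(C^jt)^{1-2\delta}}{\log(C^jt)}\asymp\frac{t^{1-2\delta}}{\log t}.
\]
This is \eqref{tailsum}, and it implies \eqref{blocksum} when $b>2a$.

So suppose that $k\df b-a\leq a$, and let $m$ be the number of primes in $(a,b]$. Each of them divides $b!$ but neither $a!$ nor $k!$, whence
\[
a^m\leq\binom bk\leq\Big(\frac{2ea}{k}\Big)^k.
\]
Thus $m\log a\leq k\log(2ea/k)\lesssim k(a/k)^{1-\delta}$, that is, $m\lesssim k^\delta g(a)$. As $k^\delta g(a)\gtrsim1$, we obtain
\[
w([a,b])\leq(m+1)a^{-2\delta}\lesssim(k/a^2)^\delta g(a),
\]
and $k/a^2\leq2(1/a-1/b)$.
\end{proof}

For $t\geq2$ define the \textsf{tail} $T(\omega,t)\df\bigcup_{p\geq t}[\omega p]$. It lies in $\phi_\omega([0,1/t])$, so \eqref{distortion}, \eqref{mass} and \eqref{tailsum} give
\begin{equation}\label{tail}
\diam T(\omega,t)\leq\ell_\omega/t,\qquad
\mu(T(\omega,t))\asymp(\ell_\omega/t)^\delta g(t).
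\end{equation}

\begin{proof}[Proof of Theorem \ref{theoremH}]
If $\Psi$ is bounded near $0$, then $\HH^\psi$ is at most a constant multiple of $\HH^\delta$, and it is enough to treat $\Psi\equiv3$. Otherwise $\Psi$ is decreasing and agrees with $\max(\Psi,3)$ near $0$. So we may assume that $\Psi$ is decreasing and $\Psi\geq3$. Since $h$ is decreasing, \eqref{series} converges if and only if $\int_0^\infty h(\Psi(e^{-u}))\,du$ does, and this condition does not involve $\lambda$.

For $y\geq3$ let $\tau(y)\df(y\log y)^{1/(1-\delta)}$. Then $\log\tau(y)\asymp\log y$, so by \eqref{tailsum}
\begin{equation}\label{threshold}
g(\tau(y))\asymp y,\qquad w([\tau(y),\infty))\asymp y\,\tau(y)^{-\delta}=h(y).
\end{equation}

\medskip
\noindent\emph{Convergence case.} Here $\Psi(r)\to\infty$ as $r\to0$. Fix $\varepsilon>0$, and for $K\geq3$ put
\[
y_n=K+\varepsilon\Psi(2^{-n}),\qquad t_n=\tau(y_n),\qquad
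X=\{x\in\Lambda: a_n<t_n\text{ for all }n\}.
\]
The series $\sum_nh(y_n)$ converges because $h(3+\varepsilon y)/h(y)$ is bounded for $y\geq3$. By dominated convergence its sum tends to $0$ as $K\to\infty$. Lemma \ref{lemmadigits} and \eqref{threshold} give $\mu\{a_n\geq t_n\}\asymp h(y_n)$, so we can fix $K$ such that $\mu(X)\geq1/2$.

Let $U\subset X$ have diameter $r>0$. Let $\omega$ be the longest word with $U\subset[\omega]$, and put $n=|\omega|+1$. Then $r\leq\ell_\omega/2\leq2^{-n}$. The least and greatest values $a,b$ of $a_n$ on $U$ satisfy $a<b<t_n$. By \eqref{mass}, \eqref{blocksum} and Lemma \ref{lemmaseparation},
\[
\mu(U)\lesssim\ell_\omega^\delta\,w([a,b])
\lesssim\ell_\omega^\delta\Big(\frac1a-\frac1b\Big)^\delta g(a)
\lesssim r^\delta g(t_n)\asymp r^\delta y_n
\leq r^\delta\big(K+\varepsilon\Psi(r)\big).
\]
For small $r$ the right-hand side is at most $2\varepsilon\psi(r)$. Hence if $\mu(A)=1$, then every sufficiently fine cover $(U_i)$ of $A$ satisfies
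\[
\frac12\leq\sum_i\mu(U_i\cap X)\lesssim\varepsilon\sum_i\psi(\diam U_i).
\]
Thus $\HH^\psi(\mu)\gtrsim1/\varepsilon$. Letting $\varepsilon\to0$ gives $\HH^\psi(\mu)=\infty$.

\medskip
\noindent\emph{Divergence case.} Take $L$ from Lemma \ref{lemmagrowth}, fix an integer $N\geq1$, and put
\[
y_n=2^N\Psi(L^{-n}),\qquad t_n=\tau(y_n).
\]
Since $h(2^Ny)/h(y)$ is bounded away from $0$, we have $\sum_{n\geq N}h(y_n)=\infty$. By Lemma \ref{lemmadigits} and \eqref{threshold}, for almost every $x$ there is a first $n\geq N$ with $a_n\geq t_n$. Then $x\in T(\omega,t_n)$, where $\omega=a_1\cdots a_{n-1}$, and every point of this tail leads to the same $n$ and $\omega$. The tails that arise therefore partition a set of full measure.

For such a tail $T$ write $r_T=\ell_\omega/t_n$, and discard $T$ if $r_T<L^{-n}$. On a discarded tail we have $\ell_n\leq\ell_\omega/t_n^2<L^{-n}$. By Lemma \ref{lemmagrowth}, the union $A_N$ of the remaining tails thus has measure at least $1-2^{1-N}$. Each remaining tail has diameter at most $4^{1-N}$ and, by \eqref{tail} and \eqref{threshold}, satisfies
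\[
\psi(\diam T)\leq\psi(r_T)\leq r_T^\delta\Psi(L^{-n})=2^{-N}r_T^\delta y_n\asymp2^{-N}\mu(T).
\]
As these tails are disjoint, $\sum_T\psi(\diam T)\lesssim2^{-N}$.

The set $A=\limsup_NA_N$ has full measure. For every $M$ it is covered by the tails retained at the stages $N\geq M$. This cover has mesh at most $4^{1-M}$ and satisfies $\sum_T\psi(\diam T)\lesssim2^{-M}$. Hence $\HH^\psi(A)=0$.
\end{proof}

In \cite{DS} the corollary is deduced by identifying $\HH^\psi|_\Lambda$ with a multiple of $\mu$. We follow the same idea, but an inequality is enough.

\begin{proof}[Proof of Corollary \ref{corollaryH}]
Suppose first that $\Psi$ is decreasing and that $\nu\df\HH^\psi|_\Lambda$ is finite and nonzero. The map $\phi_\omega^{-1}:[\omega]\to\Lambda$ is Lipschitz with constant $M=4/\ell_\omega\geq1$, and $\psi(Mr)\leq M^\delta\psi(r)$. So $\nu(\Lambda)\leq M^\delta\nu([\omega])$, which gives $\nu([\omega])\geq c\mu([\omega])$ with $c=\nu(\Lambda)/4$. Every relatively open subset of $\Lambda$ is a countable disjoint union of cylinders, so $\nu\geq c\mu$ by outer regularity. Then $0<c\leq\HH^\psi(\mu)\leq\nu(\Lambda)<\infty$, contrary to Theorem \ref{theoremH}.

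Covering $\Lambda$ by the cylinders of length $n$ and using \eqref{mass} shows that $\HH^\delta(\Lambda)\leq4$. By the case $\Psi\equiv1$ just treated, $\HH^\delta(\Lambda)=0$. It follows that $\HH^\psi(\Lambda)=0$ whenever $\Psi$ is increasing.
\end{proof}

We turn to packing measure. As in \cite{DS}, upper bounds for prime gaps make all balls heavy, while isolated primes produce light balls. Each effect takes one lemma.

\begin{lemma}\label{lemmaheavy}
Let $G:[2,\infty)\to[1,\infty)$ be increasing, with $d_j\leq G(p_j)$ for all $j$, and let $\beta>1/(2\delta-1)$. Then for almost every $x$ and all sufficiently small $r$,
\[
\mu(B(x,r))\gtrsim r^\delta G\big((\log(1/r))^\beta\big)^{-\delta}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lemmadigits} and \eqref{tailsum}, $\mu\{2a_n>n^\beta\}\lesssim n^{\beta(1-2\delta)}$, which is summable. So almost every $x$ has $2a_n\leq n^\beta$ for all large $n$. Fix such an $x$. Given a small $r$, put $\rho=r/5$ and choose $n$ with $\ell_n\leq\rho<\ell_{n-1}$. Then $n$ is large and $r<5\cdot4^{1-n}$, so $n\leq\log(1/r)$. Write $\omega=a_1\cdots a_{n-1}$, $a=a_n$ and $t=\ell_\omega/\rho>1$. It suffices to show that $\mu(B(x,r))\gtrsim\rho^\delta G(2a)^{-\delta}$.

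If $t\leq a$, then the interval $\phi_\omega([0,1/t])$ has length at most $\rho$ and contains both $x$ and $T(\omega,2t)$. By \eqref{tail}, $\mu(B(x,r))\gtrsim\rho^\delta g(2t)\gtrsim\rho^\delta$.

If $t>a$, put $u=a^2/t<a$ and let $m\geq1$ be the number of primes $p\in[a,a+u]$. The gaps that follow these primes cover $[a,a+u]$, so $m\geq\max(1,u/G(2a))\geq(u/G(2a))^\delta$. The corresponding cylinders $[\omega p]$ lie in the interval $\phi_\omega([\frac1{a+u+1},\frac1a])$, which contains $x$ and has length at most
\[
\ell_\omega(u+1)/a^2\leq\rho+4\ell_n\leq r.
\]
Each of them has measure $\asymp(\ell_\omega/a^2)^\delta=(\rho/u)^\delta$. Multiplying by $m$ finishes the proof.
\end{proof}

\begin{lemma}\label{lemmalight}
Let $H$ be a function which, for large $t$, is increasing and satisfies $1\leq H(t)\leq t$ and $H(t^3)\lesssim H(t)$. Suppose that infinitely many primes $p$ lie at distance at least $H(p)$ from all other primes. Then for almost every $x$ there are arbitrarily small $r$ with
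\[
\mu(B(x,r))\lesssim r^\delta H(\log(1/r))^{-\delta}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lemmadigits}, the probability that $p$ is missing from the first $p^2$ digits is at most $\exp(-cp^{2-2\delta})$. By Lemma \ref{lemmagrowth}, the probability that $\ell_{p^2}(x)<L^{-p^2}$ is at most $2^{-p^2}$. Both bounds are summable over $p$. So for almost every $x$ and every large prime $p$, there is $n\leq p^2$ with $a_n=p$ and $\ell_n\geq L^{-p^2}$.

Let $p$ be a large prime as in the hypothesis, and put $r=H(p)\ell_n/21$. Suppose that the digits of $x'\in\Lambda$ first differ from those of $x$ at a position $m\leq n$. They differ there by at least $k$, where $k=H(p)$ if $m=n$ and $k=1$ if $m<n$. In both cases $k\leq a_m=a_m(x)$, so Lemma \ref{lemmaseparation} gives
\[
|x-x'|\geq\frac{\ell_{m-1}}{10}\cdot\frac{k}{2a_m^2}\geq\frac{k\ell_m}{20}>r;
\]
for $m<n$ the last step uses $\ell_m\geq p^2\ell_n$. Thus $B(x,r)\cap\Lambda\subset[a_1\cdots a_n]$, and
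\[
\mu(B(x,r))\leq\ell_n^\delta=(21r/H(p))^\delta.
\]
Finally, $L^{-p^2}/21\leq r\leq1/p$. So $r\to0$ as $p\to\infty$, and for large $p$ we have $H(\log(1/r))\leq H(p^3)\lesssim H(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremP1}]
Ford, Maynard and Tao \cite[Theorem 1]{FMT} proved that for all large $t$,
\[
\max_{p_{n+2}\leq t}\min(d_n,d_{n+1})\gtrsim f(t)\log_3t.
\]
So Lemma \ref{lemmalight} applies with $H(t)=cf(t)\log_3t$ for some $c>0$. Since $H(t)/f(t)\to\infty$, the function $\psi$ in \eqref{Pinfty} has $\underline D^\psi=0$ almost everywhere. By Theorem \ref{theoremTT}, $\PP^\psi(\mu)=\infty$.

Baker, Harman and Pintz \cite{BHP} proved that $d_n\lesssim p_n^\theta$, so Lemma \ref{lemmaheavy} applies with $G(t)=Ct^\theta$. Given $s$ as in \eqref{Pzero}, choose $\beta>1/(2\delta-1)$ with $\beta\theta\delta<s$. Then $\underline D^\psi=\infty$ almost everywhere, and $\PP^\psi(\mu)=0$.
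\end{proof}

\begin{remark*}
For \eqref{Pinfty}, the paper \cite{DS} quotes Maier's earlier bound \cite{Maier}, which lacks the factor $\log_3t$. Some unbounded factor is needed: if we had $d_n\lesssim f(p_n)$ for large $n$, then Lemma \ref{lemmaheavy} would make $\PP^\psi(\mu)$ finite.
\end{remark*}

\begin{proof}[Proof of Theorem \ref{theoremP2}]
We have $\log p_{n+2}\asymp\log p_n$. Hence the two halves of Conjecture \ref{conjecture} allow us to take $G(t)=C(\log t)^2$ in Lemma \ref{lemmaheavy} and $H(t)=c(\log t)^2$ in Lemma \ref{lemmalight}. For any fixed $\beta$, the bounds in both lemmas are then constant multiples of $\psi(r)$. So $\underline D^\psi\asymp1$ almost everywhere, and Theorem \ref{theoremTT} gives $0<\PP^\psi(\mu)<\infty$.
\end{proof}

\end{document}
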